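# Hamiltonian Paths with Partial Orders of Bounded Width: The Exponent and the Treewidth Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Partially Ordered Hamiltonian Path Problem asks for a Hamiltonian path that is a linear extension of a given partial order. Beisegel, Ratajczak and Scheffler proved that it is W[1]-hard with respect to the width $k$ of the order and, under the Exponential Time Hypothesis, has no $f(k)n^{o(k)}$-time algorithm. We show that it is XNLP-complete even on planar graphs of treewidth 5. This threshold is sharp: the problem is fixed-parameter tractable in $k$ for treewidth 4, and it is solvable in $O(n^5)$ time for treewidth 3 and arbitrary orders. We also prove, unconditionally, that the optimal exponent of $n$ for width $k$ is $(\gamma+o(1))k$, where $2^\gamma$ is the optimal base for 3-SAT parameterized by pathwidth. Under the Primal Pathwidth SETH, the exponent lies between $k-2$ and $k$ for every $k\ge6$, even on complete bipartite graphs.

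## 1 Introduction

Routing and sequencing tasks often combine two kinds of restrictions. A graph says which jobs may follow each other directly, and a partial order says which jobs must be done earlier than others. Beisegel, Ratajczak and Scheffler [5] studied this combination in the following form.

**Problem 1.** Partially Ordered Hamiltonian Path Problem (POHPP)

**Instance:** A graph $G$ with $n$ vertices and a partial order $\pi$ on $V(G)$.

**Question:** Does $\pi$ have a linear extension in which consecutive vertices are adjacent in $G$?

We call such an extension a *solution*. In the cycle version POHCP [3], the last vertex must also be adjacent to the first. MinPOHPP and MinPOHCP ask for a cheapest path or cycle under rational edge costs.

**Related Work.** For orders of width $k$, an algorithm of Colbourn and Pulleyblank [10] solves MinPOHPP in $O(k^2n^k)$ time. In [5], the POHPP is shown to be W[1]-hard for this parameter, and $f(k)n^{o(k)}$ time is excluded under the Exponential Time Hypothesis (ETH). That paper also proves NP-completeness on complete bipartite graphs, solves the outerplanar case, and proposes treewidth together with $k$ as a parameter. Preprints of OpenAI [14] and of Anthropic have since reported that the ETH is false (see [1]), so the running time bound needs another foundation.

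Beisegel, Klost, Knorr, Ratajczak and Scheffler [3] proved that the POHPP is NP-complete for pathwidth 4 and polynomial for pathwidth 3 and for treewidth 2. They left open treewidth 3 for paths and treewidth 4 for cycles. Deletion distances are treated in [4].

A related problem is to decide whether a word is a shuffle of $k$ given binary words. Van Bevern et al. [6] proved it W[2]-hard, and Bodlaender and Mallem [9] proved it XNLP-complete. Amarilli and Paperman [2] used an additional *filter word* to show that finding an alternating shuffle is NP-hard. XNLP-hardness of the POHPP on complete bipartite graphs can already be derived by combining [2] and [9]. This combination gives neither bounded treewidth nor the right exponent.

**Our Contribution.** We classify the POHPP for every bound on the treewidth.

| Treewidth bound | Arbitrary orders | Parameterized by the width $k$ |
|---|---|---|
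| at most 3 | $O(n^5)$, also with costs (Theorem 4.3) | polynomial |
| 4 | NP-complete [3] | FPT (Theorem 4.7) |
| 5 or more | NP-complete [3] | XNLP-complete, even if planar (Theorem 3.8) |

The last row strengthens the W[1]-hardness theorem of [5] both in the complexity class and in the graph class. The table settles the combined parameterization proposed there, and Theorem 4.3 closes both open treewidth cases of [3].

We also determine the exponent of $n$ asymptotically (Theorem 3.5). If the Primal Pathwidth SETH of Lampis [13] holds, then there is no $O(n^{k-2-\varepsilon})$-time algorithm for any fixed $k\ge6$. This is true even for complete bipartite graphs and disjoint unions of chains. If that hypothesis fails, then for some $\varepsilon>0$ and all large $k$ the POHPP can be solved in $O(n^{(1-\varepsilon)k})$ time on all graphs. None of our results assumes the ETH.

## 2 Preliminaries

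### 2.1 Partial Orders

We write $u\prec v$ if $u$ is strictly smaller than $v$ in $\pi$. The *width* is the largest size of an antichain. An order of width $k$ can be partitioned into $k$ chains [11], and such a partition can be found in polynomial time. A set $S$ is an *up-set* if $u\in S$ and $u\prec v$ imply $v\in S$. A sequence of distinct vertices *respects* $\pi$ if no vertex occurs before a smaller one. Every sequence of $m$ numbers has a monotone subsequence of length at least $\sqrt m$ [12].

### 2.2 Graphs

Graphs are finite, simple, undirected and connected. Paths are ordered, and we use the same symbol for a path and its vertex set. To *eliminate* a vertex means to turn its neighborhood into a clique and then delete it.

A graph has treewidth at most $w$ if and only if its vertices can be eliminated so that each has degree at most $w$ when its turn comes. Any prescribed clique can be placed last in such an ordering, by rooting a tree decomposition at a bag containing it. For fixed $w$, a tree decomposition can be found in linear time [7].

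### 2.3 Complexity

The class XNLP consists of the parameterized problems solvable nondeterministically in $f(k)n^{O(1)}$ time and, simultaneously, $f(k)\log n$ space. Hardness refers to parameterized reductions using $f(k)+O(\log n)$ space. It implies W[$t$]-hardness for every $t$.

Bodlaender et al. [8] proved that Chained Multicolored Clique is XNLP-complete with parameter $k$. Its input is a graph whose vertices are colored with $k$ colors and partitioned into layers, with edges only within a layer or between consecutive layers. The task is to select one vertex of each color in each layer such that the selected vertices of any two consecutive layers form a clique.

The *primal graph* of a formula joins two variables if they share a clause. Let $\gamma$ be the infimum of all $c>0$ such that 3-SAT can be solved in $2^{cp}|\varphi|^{O(1)}$ time when a path decomposition of width $p$ of the primal graph is given. Then $0\le\gamma\le1$. The *Primal Pathwidth SETH* [13] is the statement $\gamma=1$. The ETH would imply $\gamma>0$.

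## 3 Partial Orders of Bounded Width

### 3.1 Bit Programs

Both of our reductions start from the same model. A *bit program* has $p$ bits, initially zero, and a list of $m$ instructions. A *guess* gives one specified bit an arbitrary value. A *test* is a clause of at most three literals over the current bits. The program *accepts* if the guesses can be made so that all tests are satisfied.

A longer clause can be split in the usual way into
$$(l_1\vee l_2\vee y_1),\quad(\neg y_1\vee l_3\vee y_2),\quad\dots,$$
where the $y_i$ are guessed alternately in two extra bits. Call a group of $\lceil\log(n+1)\rceil$ bits a *register*. Any relation among three registers can then be tested with $n^{O(1)}$ instructions, using one clause for each forbidden triple.

**Lemma 3.1.**

1. A 3-CNF formula with a path decomposition of width $p-1$ can be converted in polynomial time into an equivalent bit program with $p$ bits, and conversely.
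2. An $n$-vertex instance of Chained Multicolored Clique can be converted in logarithmic space into an equivalent bit program with $2k\lceil\log(n+1)\rceil+2$ bits.

*Proof.* For the first part, traverse the bags. When a variable enters, assign it a free bit and guess that bit. Test each clause at a bag containing its variables. Conversely, introduce a variable for every guess and for every initial bit, and fix the latter by unit clauses. The sets of current variables form the bags.

For the second part, use $2k$ registers for the selected vertices of two consecutive layers. For layer $i$, guess the registers previously used for layer $i-2$. Then test layers, colors and adjacencies. ∎

For the rest of this section, fix a bit program and an integer $r\ge4$, and put $N=2^{\lceil p/r\rceil}$. As in the reductions of Lampis [13], we pack the $p$ bits into $r$ numbers.

### 3.2 Complete Bipartite Graphs

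As in [6, 9], a number is stored as the amount by which a word lags behind. To obtain the right exponent, we must be able to overwrite these numbers while keeping the word length linear in $N$.

Consider $r+1$ words, numbered $0,\dots,r$ and divided into *cells*. In each *step*, exactly one word *rests*. The others are *active* and read their next cell. Steps and cells are numbered from 0.

A *condition* selects a set of cells in at most three of the words. It *holds* in a step if a selected cell is read in that step. A *schedule* of length $L$ imposes some conditions on each of the first $L$ steps. It is *feasible* if the resting words can be chosen so that all imposed conditions hold.

**Lemma 3.2.** There is a schedule of length $O(Nm)$ with $O(m+r)$ distinct conditions that is feasible if and only if the program accepts.

*Proof.* Let $x_i$ be the number of previous rests of word $i$, modulo $2N$. If word $i$ reads cell $y$ in step $\tau$, then $x_i\equiv\tau-y$. For fixed $\tau$, the statement "$i$ is active and $x_i\in A$" is therefore a condition. So is a disjunction of three such statements. We use three kinds of steps.

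- $\operatorname{rest}(Z)$ imposes "$j$ is active" for every $j\notin Z$. Thus some word of $Z$ rests.
- $\operatorname{test}(K)$ is $\operatorname{rest}(\{0\})$ together with a clause $K$ on at most three binary digits of $x_1,\dots,x_r$.
- $\operatorname{add}(i,j)$, for distinct $i,j\ge1$, is $\operatorname{rest}(\{0,i\})$ together with two conditions: "$i$ is active, or $j$ is active and $x_j$ is odd" and "$0$ is active, or $j$ is active and $x_j$ is even". It increments $x_i$ exactly if $x_j$ is odd.

We store the bits of the program in the binary digits of $x_1,\dots,x_r$ other than the lowest. These numbers are even between instructions. A test of the program takes one step.

To guess the digit of weight $2^d$ in $x_i$, choose $j\notin\{0,i\}$ and do the following, first for $\beta=0$ and then for $\beta=1$.

1. Perform $\operatorname{rest}(\{0,j\})$, and test that $x_j$ is even or the digit equals $\beta$.
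2. Perform $\operatorname{add}(i,j)$ exactly $2^d$ times if $\beta=0$, and $2N-2^d$ times if $\beta=1$.
3. Perform $\operatorname{rest}(\{0,j\})$, and test that $x_j$ is odd.
4. Perform $\operatorname{rest}(\{j\})$ exactly $2N-1$ times.

Items 1 and 2 either leave $x_i$ unchanged or change the digit from $\beta$ to $1-\beta$. After item 3, the value $x_j$ has grown by exactly one, and item 4 restores it. Hence the digit can take either value, and nothing else in $x_1,\dots,x_r$ changes.

Every instruction takes $O(N)$ steps. The cells selected by the two extra conditions of $\operatorname{add}(i,j)$ depend on $\tau$ only through its parity. So, apart from the $r+1$ conditions "$j$ is active", each instruction contributes $O(1)$ distinct conditions. ∎

Let $L$ be the length of this schedule and let $K_1,\dots,K_q$ be its conditions. We define words $w_0,\dots,w_r$ over $\{0,1,\#,\triangleright\}$ with $rL$ cells each. A cell is
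$$\triangleright\,s_1\,\#\,s_2\,\#\cdots s_q\,\#,$$
where $s_j=10$ if $K_j$ selects the cell and $s_j=01$ otherwise. The target word $W$ consists of $(r+1)L$ blocks, one per step. A block is
$$\triangleright^r\,t_1\,\#^r\,t_2\,\#^r\cdots t_q\,\#^r,$$
where $t_j=(10)^r$ if $K_j$ is imposed on the step and $t_j=(01)^r$ otherwise. Nothing is imposed on the last $rL$ steps.

A *shuffle* of some words is an interleaving of all their letters that keeps the order within each word.

**Lemma 3.3.** The word $W$ is a shuffle of $w_0,\dots,w_r$ if and only if the schedule is feasible.

*Proof.* Take $r$ words from $\{01,10\}$, of which $a$ equal $10$. Then $(10)^r$ is a shuffle of them if and only if $a\ge1$. Necessity follows from the first letter, and sufficiency from
$$(10)^r=(10)^{a-1}\,1\,(01)^{r-a}\,0.$$
Symmetrically, $(01)^r$ is a shuffle of them if and only if $a<r$.

Suppose that $W$ is a shuffle and that all words are at a cell boundary when a block begins. The letters $\triangleright^r$ come from $r$ different words, and the remaining word cannot contribute to the block. Thus $t_j$ is a shuffle of the $r$ strings $s_j$ in the opened cells, and the block ends with all words at cell boundaries. By induction, every block is a step in which the imposed conditions hold.

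Conversely, suppose the schedule is feasible, with word $i$ resting $\rho_i$ times. Since $\sum_i\rho_i=L$, we can let word $i$ rest $L-\rho_i$ times in the last $rL$ steps. Then every word reads exactly $rL$ cells. Each $t_j$ can be formed, because an imposed condition gives $a\ge1$ and every condition gives $a\le3<r$. ∎

Number the four letters $1,\dots,4$, and encode letter $c$ as $h(c)=\mathtt b\,\mathtt a^c\,\mathtt b\,\mathtt a^8$. Following the filter idea of [2], let $F$ arise from $h(W)$ by replacing every $\mathtt a$ by $\mathtt{abb}$ and every $\mathtt b$ by $\mathtt{aab}$.

The graph $G$ has a vertex for every position of the words $h(w_0),\dots,h(w_r),F$. Two vertices are adjacent if their letters differ. The order $\pi$ is the disjoint union of the $r+2$ chains given by the words. Thus $G$ is complete bipartite and has at most $N(m+r)^{O(1)}$ vertices.

**Lemma 3.4.** The instance $(G,\pi)$ has a solution if and only if $W$ is a shuffle of $w_0,\dots,w_r$.

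*Proof.* A solution is a shuffle of the $r+2$ words in which the letters alternate. The word $F$ has $|h(W)|$ pairs of equal consecutive letters, and each pair must be separated. The other words have exactly $|h(W)|$ letters in total, since $W$ and $w_0\cdots w_r$ contain each letter equally often. Hence each pair is separated by a single opposite letter, and these letters spell $h(W)$. Conversely, inserting $h(W)$ in this way makes $F$ alternate. So a solution exists if and only if $h(W)$ is a shuffle of the $h(w_i)$.

A shuffle of the $w_i$ clearly gives one of their encodings. For the converse, suppose that all words are at the boundary of a code word when $h(c)$ begins in $h(W)$. Its first $\mathtt b$ opens some code word $h(c')$. No other word offers an $\mathtt a$, so $c\le c'$. If the second $\mathtt b$ came from another word, at most $(c'-c)+4\le7$ letters $\mathtt a$ could follow it. Hence it comes from the same word. This gives $c=c'$, and all of $h(c)$ comes from that word. The claim follows by induction. ∎

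Let $e_k$ be the infimum of all $e\ge2$ such that the POHPP for orders of width at most $k$ can be solved in $O(n^e)$ time. Define $e'_k$ in the same way for complete bipartite graphs and disjoint unions of $k$ chains.

**Theorem 3.5.** For $k\ge6$ we have
$$\gamma\,(k-2)\;\le\;e'_k\;\le\;e_k\;\le\;(\gamma+o(1))\,k.$$
In particular, $e_k/k$ and $e'_k/k$ both converge to $\gamma$.

*Proof.* Put $r=k-2$. By Lemmas 3.1–3.4, a formula $\varphi$ with a path decomposition of width $p$ yields an equivalent instance with $n\le2^{p/r}|\varphi|^{O(1)}$ vertices. The instance can be written down in $2^{2p/r}|\varphi|^{O(1)}$ time. An $O(n^e)$-time algorithm with $e\ge2$ therefore gives $\gamma\le e/r$.

For the upper bound, partition $\pi$ into chains $C_1,\dots,C_k$. We write a bit program with registers $x_1,\dots,x_k$ counting the visited vertices of each chain, two registers for vertices, and one spare register. The program repeats the following $n$ times.

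1. Guess a vertex $v$, and test that it is adjacent to the previous vertex, if there is one.
2. For each $i$, test that $x_i\ge|\{u\in C_i:u\prec v\}|$, with equality if $v\in C_i$.
3. For each $i$, use the spare register to replace $x_i$ by $x_i+1$ if $v\in C_i$.

It accepts exactly if a solution exists. It has $(k+3)\lceil\log(n+1)\rceil+2$ bits, and its length is polynomial in $n$ with an exponent independent of $k$. By Lemma 3.1, for every $c>\gamma$ there is a constant $d$ such that $e_k\le ck+d$ for all $k$. ∎

Together with the algorithm of [10], this gives the following.

**Corollary.** If the Primal Pathwidth SETH holds, then $k-2\le e'_k\le e_k\le k$ for all $k\ge6$. Moreover, $e_k=o(k)$ if and only if $\gamma=0$.

### 3.3 Planar Graphs of Treewidth 5

A precedence constraint passes information in one direction only, much like the non-decreasing counters of [8]. We therefore represent a number by its lower and upper bounds.

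A variable $y\in\{0,\dots,N-1\}$ has two *literal chains*,
$$[y\ge1],\dots,[y\ge N-1]\qquad\text{and}\qquad[y<N-1],\dots,[y<1].$$
Each literal implies its predecessors in its chain.

Divide the bits of the program into $r$ groups of at most $\log N$ bits. Introduce a variable for the initial content of each group, and a new variable whenever one of its bits is guessed. Each initial value, guess and test is a constraint on at most three variables. List these constraints in program order.

The statement $y\ne a$ is equivalent to $[y<a]\vee[y\ge a+1]$, where a literal that is out of range is omitted. Each forbidden assignment thus gives a clause of at most six literals. Split these into clauses of at most three literals, using fresh variables $y'$ with the literals $[y'\ge1]$ and $[y'<1]$. If a clause has several literals from one chain, keep only the weakest.

We obtain a sequence of $O((m+r)N^3)$ clauses that is satisfiable if and only if the program accepts. At every clause, at most $r+3$ variables are between their first and last occurrence, inclusive.

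Next we form *rounds* $1,\dots,T$. Every clause gives a *clause round*, in which its literals are *marked*. Directly before the first clause containing $y$, we insert a *consistency round* $(y,a)$ for each $a\in\{1,\dots,N-1\}$. Its marked literals are $[y\ge a]$ and $[y<a]$. A variable is *present* from its first consistency round to its last clause. At most $r+3$ variables are present in any round.

In each round, list all literals of the present variables as $\lambda_1,\dots,\lambda_d$, so that every chain appears in order and the marked literals are consecutive. This is possible because the marked literals belong to different chains.

The graph $G'$ consists of the following parts.

- **(G1)** The *backbone* is a path composed of subpaths $R_1,\dots,R_{2T+4}$, where $R_j$ runs from $z_j$ to $z_{j+1}$. Round $t$ owns $R_{2t}=(a_0,\dots,a_d)$ and $R_{2t+3}=(c_0,\dots,c_d)$. The four remaining subpaths are single edges.
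- **(G2)** In each round, the literal $\lambda_i$ has a *literal vertex* adjacent to $a_{i-1},a_i,c_{i-1},c_i$. The edge $a_{i-1}a_i$ is its *early slot*, and $c_{i-1}c_i$ is its *late slot*.
- **(G3)** Each round has one *blocker*. In a clause round, it is adjacent to the ends of the late slots of the marked literals. In a consistency round, it is adjacent to the ends of their early slots.

Literal vertices and blockers are called *free*. The order $\pi'$ consists of the following pairs, which already form a transitive relation.

- **(P1)** The backbone is a chain from $z_1$ to $z_{2T+5}$.
- **(P2)** The vertex of $\lambda$ in round $t$ is at most the vertex of $\lambda'$ in round $t'$ if $t\le t'$ and $\lambda$ equals or precedes $\lambda'$ in a literal chain.
- **(P3)** All free vertices of round $t$ precede all free vertices of every round $t'\ge t+2$.

**Lemma 3.6.** The graph $G'$ is planar and has treewidth at most 5. The treewidth bound also holds after adding the edge $z_1z_{2T+5}$. The width of $\pi'$ is at most $4r+15$.

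*Proof.* An antichain contains at most one backbone vertex, and its free vertices lie in two consecutive rounds. The free vertices of a round form at most $2(r+3)+1$ chains. This bounds the width.

Draw the backbone on the spiral whose radius equals its angle $\theta$, with $R_j$ occupying $2\pi j/3\le\theta\le2\pi(j+1)/3$. Then $R_{j+3}$ runs alongside $R_j$, one turn further out. Place $a_i$ and $c_i$ on a common ray. These rays cut the strip between $R_{2t}$ and $R_{2t+3}$ into $d$ regions, one for each literal vertex. Draw each blocker close to the subpath containing its neighbors, on the side opposite to the literal vertices. This drawing has no crossings.

For the treewidth, first eliminate the free vertices, which are independent and have degree at most 4. In each round, call $\{a_i,c_i\}$ *column* $i$. Let the neighbors of the blocker lie in columns $j,\dots,j+q$, where $q\le3$. Eliminate columns $j+1,\dots,j+q-1$ in this order, and then the other columns among $1,\dots,d-1$. Always eliminate $a_i$ before $c_i$.

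With one exception, an eliminated vertex has neighbors only in its own column and in the nearest remaining column on either side. Its degree is thus at most 5. The exception is $c_{j+1}$ when $q=3$. Its neighbors are $a_j,c_j,a_{j+2},c_{j+2},c_{j+3}$, again five.

Now only the vertices $z_j$ remain, and the indices of adjacent ones differ by at most 4. Eliminating them in increasing order gives degrees at most 4. The additional edge adds at most the neighbor $z_{2T+5}$. ∎

**Lemma 3.7.** The instance $(G',\pi')$ has a solution if and only if the clauses are satisfiable.

*Proof.* The free vertices are independent, and none is adjacent to an end of the backbone. By (P1), a solution therefore arises from the backbone by inserting every free vertex into a slot whose ends are its neighbors, with at most one vertex per slot. Call a literal vertex *early* or *late* according to its slot.

Constraints between rounds at distance at least two hold automatically. Rounds $t$ and $t+1$ are traversed in the order early $t$, early $t+1$, late $t$, late $t+1$. Hence a constraint (P2) with $t'\le t+1$ fails exactly if the smaller vertex is late and the greater one is early.

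Given a satisfying assignment, make true literals early and false literals late. Then (P2) holds. In a clause round, a true marked literal leaves its late slot to the blocker. In a consistency round, the false marked literal leaves its early slot to the blocker.

Conversely, consider a solution. The blockers force an early marked literal in each clause round and a late marked literal in each consistency round. By (P2), if a literal of $y$ is early in a clause round, then it and its predecessors are early in all consistency rounds of $y$.

Give $y$ the largest value $a$ for which $[y\ge a]$ is early in some clause round, or $a=0$ if there is none. Suppose that $[y<b]$ is early in a clause round and $b\le a$. Then both marked literals of round $(y,a)$ are early, a contradiction. So every literal that is early in a clause round is true, and all clauses are satisfied. ∎

We can now prove the hardness theorem.

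**Theorem 3.8.** Parameterized by the width $k$ of the order, the POHPP is XNLP-complete. This holds even on planar graphs of treewidth at most 5, and on complete bipartite graphs with disjoint unions of chains. The POHCP is XNLP-complete on graphs of treewidth at most 5. Unless $\gamma=0$, none of these cases has an $f(k)n^{o(k)}$-time algorithm.

*Proof.* For membership, guess the path vertex by vertex. Store its length, its two ends, and the at most $k$ maximal elements of the visited set. The visited set is closed downwards, so these elements determine it. Each step can be checked in logarithmic additional space.

For hardness, apply either construction to the program of Lemma 3.1(2) with $r=2k+2$. Then $N=O(n)$, so the instance has polynomial size and width $O(k)$. Every stage of both constructions is produced by nested loops over a constant number of indices, and hence in logarithmic space. For the cycle version, add the edge $z_1z_{2T+5}$.

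Finally, for fixed $r$, both constructions turn a formula of pathwidth $p$ into an instance of width $O(r)$ and size $2^{O(p/r)}|\varphi|^{O(1)}$. An $f(k)n^{o(k)}$-time algorithm thus gives $\gamma\le o(r)/r$, and so $\gamma=0$. ∎

## 4 Graphs of Treewidth at Most 4

We now look for a solution with a given first vertex $s$ and last vertex $t$. We may assume that $G-\{s,t\}$ is non-empty and connected.

Fix an elimination ordering that ends with $s$ and $t$. For any other vertex $v$, consider the subgraph induced by $v$ and all earlier vertices, and let $D_v$ be its component containing $v$. The components of $G[D_v]-v$ are sets $D_c$, and we call these vertices $c$ the *children* of $v$. This defines a rooted tree on $V(G)\setminus\{s,t\}$.

The set $X_v=N(D_v)$ is the neighborhood of $v$ at the time of its elimination. For a child $c$ we have $v\in X_c\subseteq X_v\cup\{v\}$. Let $F_v$ be the set of edges with an end in $D_v$. Throughout this section, $|X_v|\le5$.

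A *cover* of $v$ is a set of vertex-disjoint paths, called *segments*, with the following properties:

1. each segment respects $\pi$ and has two distinct ends in $X_v$,
2. all edges of the segments lie in $F_v$,
3. every vertex of $D_v$ lies on a segment.

A cover has one or two segments. The solutions we seek are the covers of the root that run from $s$ to $t$.

The *signature* of a cover records the first vertex, the last vertex and the vertex set of each segment. Its *shape* is the same record with all vertex sets intersected with $X_v$. There are $O(1)$ shapes.

If $c$ is a descendant of $v$, then the edges of a cover of $v$ that lie in $F_c$ form a cover of $c$, its *restriction* to $c$. We may replace a restriction by any cover of $c$ with the same signature. This only reorders vertices within subpaths, so it yields a cover of $v$ with unchanged signature.

The *pieces* of a cover of $v$ are the segments of its restrictions to the children, together with its edges between $v$ and $X_v$. Each segment is a concatenation of pieces, and all pieces have their ends in $X_v\cup\{v\}$. Hence
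$$\text{a cover with $j$ segments has at most } |X_v|+1-j \text{ pieces.}\tag{1}$$
In particular, we can reject if some $v$ has more than $|X_v|$ children.

### 4.1 Treewidth 3

In this subsection we assume that $|X_u|\le4$ for all $u\in D_v$. Two segments then use up the whole boundary, which leaves them little freedom.

**Lemma 4.1.** Let $\{P,Q\}$ be a two-segment cover of $v$ with $v\in P$. Then $v$ has a child $c$ with $Q\cap D_v\subseteq D_c$, and one of the following holds.

- **(a)** $Q\cap D_v=D_c$.
- **(b)** The restriction to $c$ consists of $Q$ and a subpath of $P$ containing $v$. Moreover, $X_c=(X_v\setminus\{x\})\cup\{v\}$ for an end $x$ of $P$.

*Proof.* The four ends of $P$ and $Q$ exhaust $X_v$. So the inner vertices of $Q$ form a non-empty connected subset of $D_v\setminus\{v\}$, which lies in some $D_c$. Then $Q$ is a segment of the restriction to $c$. If it is the only one, (a) holds.

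Otherwise, the second segment is a subpath of $P$, and the four ends exhaust $X_c$. The set $X_c\subseteq X_v\cup\{v\}$ contains $v$ and both ends of $Q$. This gives (b). ∎

**Lemma 4.2.** The covers of $v$ have $O(|D_v|)$ different signatures.

*Proof.* The signature of a one-segment cover is determined by its shape. The signature of a two-segment cover is determined by its shape and the partition $\{P,Q\}$ of $D_v\cup X_v$. Let $\mu(v)$ be the number of these partitions.

Each partition is determined by the part $Q$ that avoids $v$. Fix the child $c$ of Lemma 4.1. In case (a), there are at most six choices for the ends of $Q$. In case (b), $Q$ is the unique part avoiding $v$ of a partition counted by $\mu(c)$. Thus $\mu(v)\le\sum_c(6+\mu(c))$, and induction gives $\mu(v)\le6(|D_v|-1)$. ∎

**Theorem 4.3.** For arbitrary partial orders, MinPOHCP on graphs of treewidth at most 4 and MinPOHPP on graphs of treewidth at most 3 can be solved in $O(n^5)$ time.

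*Proof.* As observed in [3], the path problem reduces to the cycle problem by adding a universal vertex that is greatest in the order and has edges of cost zero. This raises the treewidth by at most one.

For the cycle problem, try each of the $O(n)$ ordered pairs $(s,t)$ of adjacent vertices. Since $\{s,t\}$ is a clique, we can choose the ordering so that $|X_v|\le4$ for all $v$.

Process the tree bottom-up. At $v$, combine one stored cover for each child with at most two edges between $v$ and $X_v$, in all possible ways. Discard the combinations that are not covers, and store a cheapest one for each signature. The restrictions of any cover can be replaced by stored covers with the same signatures. By induction, we therefore find a cheapest cover for every signature.

By (1), we only need combinations in which at most two children contribute two segments. By Lemma 4.2, their number is
$$O\Big(|D_v|+\sum_{c\ne c'}|D_c|\,|D_{c'}|\Big),$$
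where $c$ and $c'$ range over the children of $v$. Every pair of vertices has a single lowest common ancestor, so these numbers sum to $O(n^2)$. Each combination is checked and compared with the stored covers in $O(n^2)$ time. Thus each pair $(s,t)$ takes $O(n^4)$ time. ∎

### 4.2 Treewidth 4

Let $G$ have treewidth at most 4, and let $\pi$ have width $k$. We try all choices of the first vertex $s$ and the last vertex $z$. Take an elimination ordering with degrees at most 4 that ends with $s$. Then add a new vertex $t$ that is adjacent only to $z$, greatest in $\pi$, and last in the ordering. The width remains $k$.

The *spine* is the tree path $v_1=z,v_2,\dots$ from $z$ to the root. We write $D_i$ and $X_i$ for the sets of $v_i$, and we put $D_0=\emptyset$. Then $t\in X_i$ and $|X_i|\le5$. Section 4.1 applies to every vertex off the spine.

A cover $A$ of $v_j$ is *admissible* if it has a segment $Q(A)$ that ends in $t$ and is an up-set of $\pi$. Its other segment, if there is one, is $P(A)$. For $i\le j$, let $A_i$ be its restriction to $v_i$. This is again admissible, since $Q(A_i)$ is a suffix of $Q(A)$.

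An admissible cover $B$ *dominates* an admissible cover $A$ of the same vertex if they have the same shape and $Q(A)\subseteq Q(B)$. We call $A$ *maximal* if every such $B$ satisfies $Q(B)=Q(A)$ as sets. Our aim is to show that maximal covers suffice and that there are few of them.

**Lemma 4.4.** Let $A$ be an admissible cover of $v_j$, let $i\le j$, and let $B$ dominate $A_i$. Replacing $A_i$ by $B$ yields an admissible cover $A'$ with the shape of $A$ and with $Q(A')=Q(A)\cup Q(B)$.

*Proof.* The covers $A_i$ and $B$ contain the same vertices, and corresponding segments have the same ends. So $A'$ consists of disjoint paths with the same ends and the same union as those of $A$. Only vertices of $Q(B)\setminus Q(A_i)\subseteq D_i$ can change their segment. Hence the shape is preserved, and $Q(A')=Q(A)\cup Q(B)$ is an up-set.

Let $u$ occur before $w$ on a path of $A'$. If $u\in Q(B)$, then $w\in Q(B)$, and $Q(B)$ respects $\pi$. If only $w$ lies in the up-set $Q(B)$, then $w\not\prec u$. If neither lies in $Q(B)$, then both lie on $P(B)$, or they occur in the same order on a segment of $A$, because $P(B)\subseteq P(A_i)$. So the paths of $A'$ respect $\pi$. ∎

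Next we examine the subtrees attached to the spine. For $v$ off the spine and a pair $Y\subseteq X_v$, let $\mathcal S(v,Y)$ consist of the sets $R\cap D_v$, where $R$ is a segment with ends $Y$ in a two-segment cover of $v$. A set $S$ *splits* a set $D$ if $\emptyset\ne S\cap D\ne D$.

**Lemma 4.5.** Let $\mathcal S\subseteq\mathcal S(v,Y)$ consist of up-sets of $\pi|_{D_v}$, none of which contains another. Then $|\mathcal S|<16\cdot64^k$.

*Proof.* We descend the tree, starting with $u=v$ and $\mathcal S'=\mathcal S$. We maintain that the members of $\mathcal S'$ agree outside $D_u$ and that their intersections with $D_u$ lie in a common family $\mathcal S(u,Y')$.

Apply Lemma 4.1 at $u$, which has at most four children. Case (a) accounts for at most eight members. Every other member falls under case (b) and splits $D_c$ for exactly one child $c$. The vertex $x$ of that case is determined by $c$. There are two possibilities.

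- If $x\in Y'$, the member contains $D_u\setminus D_c$, and its intersection with $D_c$ lies in $\mathcal S(c,(Y'\setminus\{x\})\cup\{u\})$.
- If $x\notin Y'$, the member avoids $D_u\setminus D_c$, and its intersection with $D_c$ lies in $\mathcal S(c,Y')$.

So the members that split $D_c$ satisfy the invariant at $c$.

While $|\mathcal S'|\ge16$, some $D_c$ is split by at least $(|\mathcal S'|-8)/4\ge|\mathcal S'|/8$ members. Move to $c$ and keep exactly these members. If any member is lost, record one of them together with $c$. Let $(S_1,c_1),\dots,(S_m,c_m)$ be the records in order. Then $|\mathcal S|<16\cdot8^m$, and it remains to show that $m\le2k$.

Let $S^*$ be a surviving member. The set $S_j$ does not split $D_{c_j}$, and every $S_{j'}$ with $j'>j$ agrees with $S^*$ outside $D_{c_j}$.

Let $J=\{j:D_{c_j}\subseteq S_j\}$. For $j\in J$, choose $w_j\in S^*\setminus S_j$. As $w_j\notin D_{c_j}$, it lies in every $S_{j'}$ with $j'>j$. For $j'\in J$ with $j'<j$, the sets $S_j$ and $S^*$ differ only within $D_{c_{j'}}$, so $w_j\in D_{c_{j'}}\subseteq S_{j'}$. Thus, for $j\in J$, the up-set $S_j$ contains all chosen vertices except $w_j$. These vertices form an antichain, and $|J|\le k$.

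For $j\notin J$, the set $S_j$ avoids $D_{c_j}$. Choose $w_j\in S_j\setminus S^*$. The same argument, applied to complements, shows that $S_j$ contains $w_j$ and no other $w_{j'}$ with $j'\notin J$. So there are at most $k$ of these indices as well. ∎

**Lemma 4.6.** There is a computable function $f$ such that, for every spine vertex $v_h$, the maximal covers $A$ of $v_h$ with a given shape have at most $f(k)\,n$ different sets $Q(A)$.

*Proof.* A shape with one segment determines $Q(A)$, so assume that there are two. Let $b$ be the least index with $P(A)\cap D_b\ne\emptyset$. There are at most $n$ values of $b$. It therefore suffices to bound, in terms of $k$, the size of a family of maximal covers with the same shape, the same $b$, and distinct sets $Q(A)$.

All these sets contain $D_{b-1}$ and agree outside $D_h$. For $b\le i\le h$, the cover $A_i$ contains a subpath of $P(A)$ besides $Q(A_i)$, and it has no third segment. Hence
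$$Q(A)\cap D_i=Q(A_i)\cap D_i\qquad(b\le i\le h).\tag{2}$$

Suppose that the family is large. We pass to subfamilies several times, and we then combine two remaining covers into one that dominates both.

*Step 1: monotonicity.* Partition $\pi$ into $k$ chains. Each $Q(A)$ meets each chain in a suffix. Taking a monotone subsequence once per chain, we obtain a sequence of covers along which each of these suffixes only grows or only shrinks. Call the chain *rising* or *falling* accordingly.

A vertex is *variable* if it lies in some but not all sets $Q(A)$ of the current sequence. If $A$ comes before $B$, then $Q(B)\setminus Q(A)$ lies in rising chains and $Q(A)\setminus Q(B)$ lies in falling chains.

*Step 2: levels.* For a variable vertex $w$, let its *level* $\ell(w)$ be the least $i$ such that $D_i$ contains a variable vertex $w'\preceq w$ of the same chain. Levels lie between $b$ and $h$, and they do not increase as we go up a chain. We keep them fixed when passing to subsequences. We claim that
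$$w\notin X_i\quad\Longrightarrow\quad\big(w\in D_i\iff\ell(w)\le i\big).\tag{3}$$
If $w\in D_i$, then clearly $\ell(w)\le i$. Conversely, let $w'\preceq w$ be a variable vertex in $D_i$. By (2), it lies in some $Q(A_i)$. This is an up-set contained in $D_i\cup X_i$, so $w\in D_i\cup X_i$.

*Step 3: separation.* Take a rising chain $C$ and a falling chain $C'$. Divide the sequence into two halves that share a middle cover $A$. The vertices of $C$ that are variable in the first half lie in $Q(A)$, and those variable in the second half do not. Hence there is an $x\in\{b,\dots,h\}$ such that the former have level at most $x$ and the latter have level at least $x$.

Likewise, there is a $y$ such that the variable vertices of $C'$ have level at least $y$ in the first half and at most $y$ in the second. Keep the first half if $x\le y$, and the second half otherwise. Now the variable vertices of one of the two chains have level at most $x$, and those of the other have level at least $x$. Do this for each of the at most $k^2$ pairs $(C,C')$.

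Let $i_0<i_1<\dots<i_q$ be the numbers $b-1$ and $h$ together with $x-1$ and $x$ for all chosen values $x$. Define the *blocks* $Z_j=D_{i_j}\setminus D_{i_{j-1}}$. By the pigeonhole principle, we may assume that for every $j\ge1$ all covers agree in the shape of $A_{i_j}$ and in the set $Q(A)\cap X_{i_j}$. This loses a factor of $2^{O(k^2)}$.

No variable vertex lies in these sets $X_{i_j}$. By (3), a variable vertex $w$ lies in $Z_j$ if and only if $i_{j-1}<\ell(w)\le i_j$. If $Z_j$ contains variable vertices of both a rising and a falling chain, then the value $x$ of this pair satisfies $i_{j-1}<x\le i_j$. Thus $Z_j=D_x\setminus D_{x-1}$. In every other block, the sets $Q(A)\cap Z_j$ are nested.

*Step 4: the remaining blocks.* A block $D_x\setminus D_{x-1}$ consists of $v_x$ and the sets $D_c$ of its at most five children off the spine. By (1), the cover $A_x$ has at most four pieces. The piece containing the edge $zt$ belongs to none of these children. So at most one of them has two pieces, and $Q(A)$ splits at most one of the sets $D_c$.

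Losing a constant factor, we may assume that all sets $Q(A)$ split the same $D_c$, or none, and agree on the rest of the block. If they split $D_c$, we may also assume that the sets $Q(A)\cap D_c$ lie in a common family $\mathcal S(c,Y)$. By Lemma 4.5 and Dilworth's theorem, these sets form fewer than $16\cdot64^k$ chains under inclusion. Keep the covers belonging to the most frequent chain. After doing this for each such block, the sets $Q(A)\cap Z_j$ are nested for every $j$.

*Step 5: combination.* If the original family is larger than a suitable computable $f(k)$, then two covers $A$ and $B$ remain. We show by induction on $j\ge1$ that some admissible cover $H^j$ dominates both $A_{i_j}$ and $B_{i_j}$. In each step we may assume by symmetry that $Q(B)\cap Z_j\subseteq Q(A)$.

For $j=1$, take $H^1=A_{i_1}$. It dominates $B_{i_1}$ by (2), since the shapes agree and $D_{b-1}\subseteq Q(A)$.

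For $j>1$, obtain $H^j$ from $A_{i_j}$ by replacing $A_{i_{j-1}}$ with $H^{j-1}$. By Lemma 4.4, it has the common shape and
$$Q(H^j)=Q(A_{i_j})\cup Q(H^{j-1}).$$
This set contains $Q(B_{i_j})$. On $X_{i_j}$ this follows from the shape, on $Z_j$ from (2) and our assumption, and on $D_{i_{j-1}}$ from (2) and the induction hypothesis.

Thus $H^q$ dominates both $A$ and $B$. Since $Q(A)\ne Q(B)$, this contradicts their maximality. ∎

**Theorem 4.7.** On graphs of treewidth at most 4, the POHPP can be solved in $g(k)\,n^{O(1)}$ time, where $k$ is the width of the order and $g$ is computable.

*Proof.* Fix $s$ and $z$. For the vertices off the spine, store one cover per signature, as in Theorem 4.3. At a spine vertex, form all combinations in the same way and keep only the admissible covers. Then repeatedly delete a cover that is dominated by another remaining one.

Every admissible cover of $v_i$ is dominated by a stored cover. To see this, replace its restrictions to the children off the spine by stored covers with the same signatures. If $i>1$, also replace its restriction to $v_{i-1}$ by a stored dominating cover, which exists by induction. The result is one of our combinations, and it dominates the original cover by Lemma 4.4.

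It follows that the stored covers are maximal, and that those of equal shape have distinct sets $Q(A)$. By Lemma 4.6, there are $O(f(k)\,n)$ of them at each spine vertex. Every vertex has at most five children, so the running time is as claimed. A solution from $s$ to $z$ exists if and only if a cover is stored at the root. ∎

## 5 Further Research

Under the Primal Pathwidth SETH, a gap of two remains between the lower and upper bounds on $e_k$. It would be interesting to close it and to decide whether $e'_k<e_k$.

The planar construction loses a constant factor in the exponent. We do not know whether bounded treewidth allows an exponent of $(1-\varepsilon)k$ even if $\gamma=1$.

Finally, the combination step in Lemma 4.6 does not control costs. The parameterized complexity of MinPOHPP on graphs of treewidth 4 therefore remains open.

## References

1. Ajaykrishnan E S, D. Lokshtanov, S. Saurabh, J. Xue. After ETH: Directed Hamiltonicity in subexponential time. arXiv:2612.06420, 2026.
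2. A. Amarilli, C. Paperman. Topological sorting with regular constraints. ICALP 2018. arXiv:1707.04310.
3. J. Beisegel, K. Klost, K. Knorr, F. Ratajczak, R. Scheffler. A graph width perspective on partially ordered Hamiltonian paths and cycles I: Treewidth, pathwidth, and grid graphs. arXiv:2506.23790, 2025.
4. J. Beisegel, K. Klost, K. Knorr, F. Ratajczak, R. Scheffler. A graph width perspective on partially ordered Hamiltonian paths and cycles II: Vertex and edge deletion numbers. IPEC 2025. arXiv:2510.08378.
5. J. Beisegel, F. Ratajczak, R. Scheffler. Computing Hamiltonian paths with partial order restrictions. arXiv:2404.16662, 2024.
6. R. van Bevern, R. Bredereck, L. Bulteau, C. Komusiewicz, N. Talmon, G. J. Woeginger. Precedence-constrained scheduling problems parameterized by partial order width. DOOR 2016.
7. H. L. Bodlaender. A linear-time algorithm for finding tree-decompositions of small treewidth. *SIAM Journal on Computing* 25, 1996.
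8. H. L. Bodlaender, C. Groenland, J. Nederlof, C. M. F. Swennenhuis. Parameterized problems complete for nondeterministic FPT time and logarithmic space. FOCS 2021.
9. H. L. Bodlaender, M. Mallem. The parameterized complexity of scheduling with precedence delays: Shuffle product and directed bandwidth. IWOCA 2026. arXiv:2605.03727.
10. C. J. Colbourn, W. R. Pulleyblank. Minimizing setups in ordered sets of fixed width. *Order* 1, 1985.
11. R. P. Dilworth. A decomposition theorem for partially ordered sets. *Annals of Mathematics* 51, 1950.
12. P. Erdős, G. Szekeres. A combinatorial problem in geometry. *Compositio Mathematica* 2, 1935.
13. M. Lampis. The primal pathwidth SETH. SODA 2025. arXiv:2403.07239.
14. OpenAI. The Exponential Time Hypothesis is false. Preprint, github.com/openai/math, October 2026.
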